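\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\nn}{\mathbf n}
\begin{document}
\title{\textbf{The Cauchy--Szeg\H{o} Kernel on Strictly Pseudoconvex Quaternionic Domains, and an Octonionic Obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} The boundary singularities of the Cauchy--Szeg\H{o} and Bergman kernels for regular functions are determined on every smooth bounded strictly pseudoconvex domain in $\HH^{n+1}$. Both kernels have Fefferman expansions on the diagonal, and both projections are bounded on $L^p$ for $1<p<\infty$. On every smooth bounded domain in $\OO^{n+1}$, $n\ge1$, it is shown that there is no bounded projection of $L^p$ onto the Hardy space when $1<p<\infty$, $p\ne2$.

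\medskip\noindent\textbf{Keywords:} quaternion, octonion, Hardy space, Cauchy--Szeg\H{o} kernel, Bergman kernel, Besicovitch set

\medskip\noindent\textbf{AMS (2020) Subject Classification:} 30G35, 32A25, 42B20, 58J40

\section{Introduction and main results}

Let $\{r>0\}$ be a smooth bounded strictly pseudoconvex domain in $\CC^{n+1}$. By the work of Fefferman \cite{F74} and of Boutet de Monvel and Sj\"ostrand \cite{BS}, its Bergman and Cauchy--Szeg\H{o} kernels agree to leading order with those of the Siegel half space. On the diagonal they have the form
$$\alpha r^{-N}+\beta\log r,$$
where $N=n+2$ and $N=n+1$ respectively, and $\alpha,\beta$ are smooth up to the boundary. Both projections are bounded on $L^p$ for $1<p<\infty$ (\cite{PS}).

The quaternionic Siegel half space $\{\operatorname{Re}q_{n+1}>|q'|^2\}\subset\HH^{n+1}$ was treated by Wang, Li and Liao \cite{WLL} and by Chang, Markina and Wang \cite{CMW}. Its Cauchy--Szeg\H{o} kernel is $s(q_{n+1}+\overline{\omega_{n+1}}-2\overline{\omega'}\cdot q')$, where
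\begin{equation}\label{model}
s(x)=\Big(\frac2\pi\Big)^{2n}\frac{\partial^{2n}}{\partial x_0^{2n}}\frac{\overline x}{2\pi^2|x|^4}.
\end{equation}
The projection is bounded on $L^p$ (\cite{WLL}), and finer estimates were found in \cite{CDLWW}. This raises two questions. Is the half space a model for general quaternionic domains, as it is for complex ones? And is there such a theory over the octonions, as asked in \cite{WLL}? We answer the first question affirmatively. For the $L^p$ theory on bounded domains, we answer the second negatively.

As far as we know, the earlier results on the singularities of these kernels in several quaternionic variables concern model domains, whose symmetries determine the kernel. The classical tools are missing in general. Regular functions are not closed under products or compositions, so a domain cannot be brought close to the ball by a change of variables. The nilpotent group approximating the boundary varies from point to point, and the compatibility conditions of the Cauchy--Fueter system have order two.

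Throughout, $n\geq1$, and $\Omega$ is a bounded domain with $C^\infty$ boundary $M$ and surface measure $d\sigma$. We fix $r\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal near $M$ to the distance from $M$, and put $\nu=\nabla r$. In $\HH^{n+1}$ we write $v\cdot w=\sum v_jw_j$ and $\langle v,w\rangle=\operatorname{Re}\overline v\cdot w$. The quaternionic tangent space at $y\in M$ is
$$H_y=\{v\in\HH^{n+1}:\ \overline{\nu(y)}\cdot v=0\}.$$
Let $\mathbb S=\{I\in\HH:I^2=-1\}$, with rotation invariant probability measure $dI$. Each $I\in\mathbb S$ gives a complex structure $v\mapsto vI$ on $H_y$, and a Hermitian Levi form
$$L_I(v)=-\tfrac14\big(\nabla^2r(v,v)+\nabla^2r(vI,vI)\big),\qquad v\in H_y.$$
The product of its $2n$ eigenvalues is denoted by $\det L_I$. We call $\Omega$ \emph{strictly pseudoconvex} if $L_I$ is positive definite for all $y\in M$ and all $I\in\mathbb S$. Strongly convex domains have this property, but it does not imply convexity, even along $H_y$.

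For $q,\omega$ close to each other and to $M$, let $y\in M$ be the point nearest to $q$, and let $z$ be the orthogonal projection of $q-\omega$ on $H_y$. With $L_I$ taken at $y$, set
\begin{gather*}
t=\tfrac12\operatorname{Im}\big(\overline{(\nu(q)+\nu(\omega))}\cdot(q-\omega)\big),\qquad
\varrho=r(q)+r(\omega)+|z|^2+|t|,\\
\psi_I(q,\omega)=\tfrac12\big(r(q)+r(\omega)+L_I(z)+\langle t,I\rangle I\big)\in\R+\R I .
\end{gather*}

For $1<p<\infty$, the Hardy space $\cH^p(\Omega)$ consists of the functions that are left regular in each variable and whose $L^p$ norms on $\{r=\varepsilon\}$ stay bounded as $\varepsilon\to0$. They are Poisson integrals, so $\cH^p(\Omega)$ is a closed subspace of $L^p(M)$. The Bergman space consists of the regular functions in $L^2(\Omega)$. Let $S$ and $B$ be the reproducing kernels of $\cH^2(\Omega)$ and of the Bergman space, and let $\cC$ and $\cB$ be the orthogonal projections.

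\begin{theo}\label{t1}
Let $\Omega\subset\HH^{n+1}$ be strictly pseudoconvex, and let $(K,N)$ be either $(S,2n+3)$ or $(B,2n+4)$.
\begin{enumerate}[(i)]
\item $K$ extends smoothly to $\overline\Omega\times\overline\Omega$ minus the diagonal of $M$.
\item For $(q,\omega)\in\Omega\times\Omega$ near this diagonal, $|K(q,\omega)|\le C\varrho^{-N}$ and
\begin{equation}\label{main}
K(q,\omega)=\frac{(N-1)!}{32\pi^{2n+2}}\int_{\mathbb S}\frac{\det L_I}{\psi_I(q,\omega)^{N}}\,dI+O\big(\varrho^{-N+\frac12}\big).
\end{equation}
\item There are $\alpha,\beta\in C^\infty(\overline\Omega)$ such that
$$K(q,q)=\frac{\alpha(q)}{r(q)^{N}}+\beta(q)\log r(q),\qquad
\alpha|_M=\frac{(N-1)!}{32\pi^{2n+2}}\int_{\mathbb S}\det L_I\,dI .$$
\end{enumerate}
\end{theo}

If $L_I(v)=|v|^2$ for all $I$, the leading term of $S$ is $s(r(q)+r(\omega)+|z|^2+t)$, with $s$ as in (\ref{model}). Indeed, $\int_{\mathbb S}(x_0+\langle t,I\rangle I)^{-3}dI=\overline x/|x|^4$ for $x=x_0+t$, $x_0>0$.

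\begin{theo}\label{t2}
Let $\Omega\subset\HH^{n+1}$ be strictly pseudoconvex and $1<p<\infty$. Then $\cC$ is a bounded projection of $L^p(M)$ onto $\cH^p(\Omega)$, is of weak type $(1,1)$, and preserves $C^\infty(M)$. The projection $\cB$ is bounded on $L^p(\Omega)$ and preserves $C^\infty(\overline\Omega)$.
\end{theo}

For $\Omega\subset\OO^{n+1}$ we define $\cH^p(\Omega)$ in the same way, using, as in \cite{WLL}, functions that are left $\OO$-analytic in each variable. The Cauchy--Szeg\H{o} projection is taken with respect to $\operatorname{Re}\int\overline gf\,d\sigma$. The next theorem needs no geometric hypothesis.

\begin{theo}\label{t3}
Let $\Omega\subset\OO^{n+1}$, $n\ge1$, be any bounded domain with smooth boundary, and let $1<p<\infty$, $p\neq2$. Then the Cauchy--Szeg\H{o} projection is unbounded on $L^p(M)$. Moreover, there is no bounded real-linear projection of $L^p(M,\OO)$ onto $\cH^p(\Omega)$.
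\end{theo}

Thus, even on the unit ball of $\OO^2$, no reproducing formula with analytic output can be bounded on $L^p$.

We use several ideas from the literature. The tangential Cauchy--Fueter conditions and the Hartogs--Bochner extension are due to Maggesi, Pertici and Tomassini \cite{MPT} and to W.~Wang \cite{W}, who constructed the boundary complex. Van Erp \cite{vE} showed that the Heisenberg calculus contains idempotents of Szeg\H{o} type for contact structures of any codimension. Our new step is Proposition \ref{exact}, which shows that the actual projection $\cC$ is such an idempotent. We then use Hodge theory as in \cite{BG,DH1}, and the Hermite symbols of \cite{B74}. Theorem \ref{t3} uses Rudin's averaging of projections \cite{R} and Fefferman's argument for the ball multiplier \cite{F71}. The latter is also known to obstruct the Cauchy--Szeg\H{o} projection of symmetric domains of higher rank (see \cite{BYG}).

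Section 2 collects the analytic tools. Section 3 describes the operator $\cC$, and Section 4 proves Theorems \ref{t1} and \ref{t2}. The octonions are treated in Section 5.

\section{Preliminaries}

Let $e_0=1,e_1,\dots$ be the standard basis of $\HH$ or $\OO$, and let $D_j=\sum_ae_a\partial/\partial x_{ja}$ act from the left in the $j$th variable. A function is regular, or $\OO$-analytic, if $D_jF=0$ for all $j$. It is then harmonic in each variable.

In Sections 2--4, $\HH$ and $V=\HH^{n+1}$ are complex vector spaces, with $i$ acting as right multiplication by $e_1$. Exterior products are taken over $\CC$. Let $b$ run through any real orthonormal basis of $V$, and let $s_0,s_1$ be an orthonormal complex basis of $\HH$. Put
$$\cD F=(D_jF)_j=\sum_b b\,(\partial_bF),\qquad d_j=\sum_b(bs_j)\wedge\partial_b\quad(j=0,1).$$
The operators $d_j$ (cf.\ \cite{WW}) act on $\Lambda^*V$-valued functions, and $d_0^2=d_1^2=d_0d_1+d_1d_0=0$. Since $\cD(s_0F_0+s_1F_1)=d_0F_0+d_1F_1$, we have $d_0d_1\cD=0$. A change of the basis $s_0,s_1$ multiplies $d_0d_1$ by a nonzero constant. For $0\ne v\in V$ and $g\in V$,
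\begin{equation}\label{alg}
vs_0\wedge vs_1\wedge g=0\iff g\in v\HH .
\end{equation}

Near $M$ we have $V=H\oplus\nu\HH$, and both summands are constant along the normals. We write $X_1,\dots,X_{4n}$ for a local orthonormal frame of $H$, and $T_a=\nu e_a$, so that $T_0=\partial_r$. For sections $X,Y$ of $H$, differentiating $\langle Y,\nu I\rangle=0$ gives $\langle\partial_XY,\nu I\rangle=\nabla^2r(X,YI)$. Hence
\begin{equation}\label{br}
\langle[X,Y],\nu I\rangle=4L_I(XI,Y),
\end{equation}
where $L_I(\cdot,\cdot)$ is the associated real symmetric form. This bracket defines the osculating group $G_y=H_y\times\R^3$, of homogeneous dimension $4n+6$.

\medskip\noindent\textbf{The Heisenberg calculus.} Give order one to sections of $H$ and order two to other vector fields. We use the following properties of the classes $\Psi^m$ of pseudodifferential operators between vector bundles on $(M,H)$ (\cite{vEY}, \cite[Section 3]{DH1}, \cite{DH2}).
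\begin{enumerate}[(P1)]
\item The classes form a filtered algebra, closed under adjoints and asymptotic sums, which contains the differential operators with their weighted orders. Its elements act on smooth sections and on distributions, and their kernels are smooth off the diagonal. Elements of $\Psi^0$ are bounded on $L^2$, and $\bigcap\Psi^m$ consists of the smoothing operators. On each bundle there is $\Lambda_m\in\Psi^m$ with an inverse in $\Psi^{-m}$.
\item The principal symbol of $P\in\Psi^m$ is a family of homogeneous convolution operators on the groups $G_y$. For each nontrivial irreducible unitary representation $\varpi$ of some $G_y$, it gives an operator $\varpi(P)$ on the smooth vectors. These operators respect products and adjoints, and they determine $P$ modulo $\Psi^{m-1}$. If they are all injective, $P$ has a left parametrix in $\Psi^{-m}$.
\item For a covector $\eta$ put $\xi_k=\eta(X_k)$ and $\tau_a=\eta(T_a)$, $a=1,2,3$. In a chart, the elements of $\Psi^m$ are the operators with a symbol $p\sim\sum_{j\ge0}p_j(y,\xi,\tau)$, where $p_j$ is smooth for $(\xi,\tau)\neq0$ and
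\begin{equation}\label{hom}
p_j(y,\lambda\xi,\lambda^2\tau)=\lambda^{m-j}p_j(y,\xi,\tau),\qquad\lambda>0 .
\end{equation}
Replacing $p_j$ by $(-1)^{m-j}p_j(y,-\xi,\tau)$ defines, modulo smoothing operators, a map $P\mapsto P^\vee$ which respects products and adjoints and fixes differential operators.
\end{enumerate}

We recall how (P3) is read off from \cite{vEY}. There $P$ is the value at $\delta=1$ of a family $P_\delta$, $\delta\in\R$, on the tangent groupoid, homogeneous modulo smooth terms. The maps
$$(y,z,t,\delta)\mapsto\Big(y,\ y-\delta\sum z_kX_k(y)-\delta^2\sum t_aT_a(y),\ \delta\Big)$$
are charts of this groupoid. At $\delta=0$ they differ from the exponential charts by adding to $t$ a quadratic form in $z$. Fourier transformation in $(z,t)$ and Taylor expansion in $\delta$ give the $p_j$, and $P^\vee=(-1)^mP_{-1}$.

We call $P$ \emph{even} if $P^\vee-P$ is smoothing, that is, if (\ref{hom}) holds for all real $\lambda\ne0$. This parity was used for heat kernels in \cite{DH2}.

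\medskip\noindent\textbf{The Poisson operator.} Let $\cP$ be harmonic extension from $M$ to $\Omega$. We need the following classical facts (\cite{B71,BS}). The Poisson kernel is smooth on $\overline\Omega\times M$ off the diagonal, and $\cP,\cP^*$ preserve smoothness up to the boundary. The operator $\cP$ is an isomorphism of the Sobolev space $W^{-1/2}(M)$ onto the harmonic functions in $L^2(\Omega)$. The operator $\Gamma=\cP^*\cP$ is invertible and classical, with principal symbol $(2|\eta|)^{-1}$. Finally, $\cP_rf(y)=\cP f(y+r\nu(y))$ and its adjoint have symbols of the form
\begin{equation}\label{poi}
e^{-r|\eta|}\big(1+k_1(y,r,\eta)+k_2(y,r,\eta)+\cdots\big).
\end{equation}
Here $k_l$ is polynomial in $r$ and homogeneous of degree $-l$ in $(r^{-1},\eta)$, and $r^a\partial_r^b$ of the remainder after $l$ terms is bounded in $S^{b-a-l}_{1,0}$.

\section{The Cauchy--Szeg\H{o} projection operator}

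In this section and the next, $\Omega\subset\HH^{n+1}$ is strictly pseudoconvex. We first describe boundary values of regular functions by a tangential system $Af=0$. We then prove an exactness property of the symbol of $A$, and deduce the structure of $\cC$.

Near $M$,
$$\cD=\cD_H+\nu(T_0+\cT),\qquad \cD_HF=\sum_kX_k\,(\partial_{X_k}F),\qquad\cT=\sum_{a=1}^3e_a\partial_{T_a}.$$
Define a differential operator from $C^\infty(M,\HH)$ to $C^\infty(M,H\oplus H)$ by
$$Af=\big(\cD_Hf,\ [T_0,\cD_H]f-\cD_H\cT f\big).$$
Any smooth $f$ has an extension $F\in C^\infty(\overline\Omega)$ with $(T_0+\cT)F=O(r^3)$. For $g=\cD_HF$ we then have
\begin{equation}\label{ext}
\cD F=g+O(r^3),\qquad Af=(g,T_0g)|_M .
\end{equation}
For sections $g_0,g_1$ of $H$, extended constantly along the normals, let $A_1(g_0,g_1)$ be the component of $d_0d_1(g_0+rg_1)|_M$ in $\Lambda^3H\oplus(\nu\HH\wedge\Lambda^2H)$. An additional term $r^2h$ would contribute only $2\nu s_0\wedge\nu s_1\wedge h$, which has no such component. So (\ref{ext}) and $d_0d_1\cD=0$ give $A_1A=0$.

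The following is the Hartogs--Bochner theorem of \cite{MPT,W}. We include a proof in our notation.

\begin{lem}\label{hb}
If $f$ is a distribution and $\cP f$ is regular, then $Af=0$. If $f$ is smooth and $Af=0$, then $\cP f$ is regular.
\end{lem}
\begin{proof}
A regular function satisfies the equations defining $A$ on every level set of $r$ near $M$. Letting $r\to0$ gives the first assertion.

For the second, take $F$ as in (\ref{ext}). Then $\cD F=O(r^2)$, so its extension $G$ by zero is of class $C^{1,1}$, and $d_0d_1G=0$. The Newton potential $u=\Delta^{-1}\sum_j\overline{D_j}G_j$ is $C^1$ and tends to zero at infinity. By (\ref{alg}), $\widehat G(v)\in v\HH$ for $v\neq0$, and therefore $\cD u=G$. For large $|q'|$, Liouville's theorem in $q_{n+1}$ gives $u(q',\cdot)=0$.

The complement of $\overline\Omega$ is connected, since $L_I$ would be negative at the point of the closure of a bounded component farthest from the origin. Hence $u=0$ outside $\Omega$, and $F-u$ is a regular extension of $f$.
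\end{proof}

To find the symbols of $A$ and $A_1$, give weight one to $H$ and weight two to $\nu\HH$ also as factors of exterior products. Write forms in a frame made of a complex frame of $H$ and of $\nu_j=\nu s_j=d_jr$. The order of each term of $d_j$ is at most the amount by which it raises the weight. Equality occurs only for the terms that differentiate the coefficients, and for the $\Lambda^2H$ component $\kappa$ of $d_0\nu_1=-d_1\nu_0$; note that $d_j\nu_j=0$. Commutators with $T_0$ lower the order.

It follows that the two components of $A$ have orders $1$ and $3$. The component of $A_1$ of weight $w\in\{3,4\}$ has order $w-1$ in $g_0$ and $w-3$ in $g_1$. We take principal symbols with respect to these orders.

\begin{prop}\label{exact}
For every nontrivial irreducible unitary representation $\varpi$ of $G_y$, we have $\ker\varpi(A_1)=\operatorname{im}\varpi(A)$ on smooth vectors.
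\end{prop}
\begin{proof}
Write $\varpi(T_a)=i\tau_a$ and $\sum_1^3\tau_ae_a=\mu I$, with $\mu\ge0$ and $I\in\mathbb S$. The map $s\mapsto Isi$ is a self-adjoint involution of $\HH$ with trace zero. Choose $s_0,s_1$ with $Is_0i=s_0$ and $Is_1i=-s_1$, and put $\delta_j=\sum_k(X_ks_j)\wedge\varpi(X_k)$. Apart from the terms with $\kappa$, the principal parts of $d_0$ and $d_1$ become
$$\delta_0+\nu_0\wedge(\partial_r+\mu),\qquad\delta_1+\nu_1\wedge(\partial_r-\mu).$$
Therefore
\begin{align}
\varpi(A)(s_0f_0+s_1f_1)&=\big(\delta_0f_0+\delta_1f_1,\ \mu(\delta_1f_1-\delta_0f_0)\big),\label{sA}\\
\varpi(A_1)(g_0,g_1)&=\delta_0\delta_1g_0+\kappa\wedge(g_1-\mu g_0)\nonumber\\
&\quad+\nu_0\wedge\delta_1(g_1+\mu g_0)-\nu_1\wedge\delta_0(g_1-\mu g_0).\label{sA1}
\end{align}
One inclusion follows from $A_1A=0$. For the other, suppose that (\ref{sA1}) vanishes.

If $\mu=0$, then $\varpi$ is a character, and $\delta_j=i\,(\xi s_j)\wedge{}$ for some $0\ne\xi\in H_y$. The equations $\delta_0g_1=\delta_1g_1=0$ force $g_1=0$. Then $g_0\in\xi\HH$ by (\ref{alg}), so $(g_0,g_1)$ has the form (\ref{sA}).

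Let $\mu>0$. Choose an orthonormal basis $X_k,X_kI$ $(1\le k\le2n)$ of $H_y$ that diagonalizes $L_I$, with eigenvalues $\ell_k>0$. Put $c_k=\varpi(X_k)-i\varpi(X_kI)$. By (\ref{br}),
$$[c_k,c_l]=0,\qquad[c_k,c_l^*]=8\mu\ell_k\delta_{kl}.$$
By the Stone--von Neumann theorem, the smooth vectors form the Schwartz space of $\R^{2n}$, and the $c_k$ are annihilation operators. Since $Is_0=-s_0i$ and $Is_1=s_1i$,
$$\delta_0=\sum_{k=1}^{2n}(X_ks_0)\wedge c_k,\qquad\delta_1=-\sum_{k=1}^{2n}(X_ks_1)\wedge c_k^* .$$
For each $j$, the vectors $X_ks_j$ form an orthonormal complex basis of $H_y$. On forms of degree one, $\Delta_j=\delta_j\delta_j^*+\delta_j^*\delta_j$ acts on the coefficient of $X_ls_j$ as
$$\sum_kc_k^*c_k+8\mu\ell_l\quad(j=0),\qquad\sum_kc_k^*c_k+8\mu\sum_{k\ne l}\ell_k\quad(j=1).$$
As $2n\ge2$, both are positive harmonic oscillators, and they are invertible on the Schwartz space. Also $\Delta_j$ commutes with $\delta_j^*\delta_j$. So a form $g$ of degree one with $\delta_jg=0$ equals $\delta_j\delta_j^*\Delta_j^{-1}g$.

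The last two terms of (\ref{sA1}) now give $f_0,f_1$ with $g_1-\mu g_0=-2\mu\delta_0f_0$ and $g_1+\mu g_0=2\mu\delta_1f_1$. Thus $(g_0,g_1)$ has the form (\ref{sA}).
\end{proof}

Let $\Pi_Is=\frac12(s+Isi)$ be the projection of $\HH$ onto $s_0\CC$.

\begin{prop}\label{proj}
The operator $\cC$ is an even element of $\Psi^0$. It satisfies $A\cC=0$, and $\cC f=f$ for every distribution $f$ such that $\cP f$ is regular. In exponential coordinates $(z,t)$ on $G_y$, its principal convolution kernel has the partial Fourier transform in $t$
\begin{equation}\label{gauss}
k^\tau(z)=\Big(\frac{2\mu}\pi\Big)^{2n}\det L_I\;e^{-\mu L_I(z)}\,\Pi_I,\qquad\tau=\mu I .
\end{equation}
\end{prop}
\begin{proof}
Let $\Lambda=\Lambda_{-1}\oplus\Lambda_{-3}$, $\mathbf a=\Lambda A$ and $\mathbf b=(\Lambda_{-3}\oplus\Lambda_{-4})A_1\Lambda^{-1}$. Then $\mathbf a,\mathbf b\in\Psi^0$ and $\mathbf{ba}=0$. Put $\Box=\mathbf{aa}^*+\mathbf b^*\mathbf b$. If $\varpi(\Box)g=0$, then $\varpi(\mathbf b)g=0$ and $\varpi(\mathbf a)^*g=0$. By Proposition \ref{exact}, $g$ lies in the image of $\varpi(\mathbf a)$, and so $g=0$.

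By (P2), the self-adjoint operator $\Box$ has a two-sided parametrix. Hence its null space is finite dimensional and smooth, and its partial inverse $G$ lies in $\Psi^0$. Since $\mathbf{aa}^*$ commutes with $\Box$, and the image of $\mathbf a$ is orthogonal to $\ker\Box$, we get $\mathbf{aa}^*G\mathbf a=G\Box\mathbf a=\mathbf a$. Thus $1-\mathbf a^*G\mathbf a$ is the orthogonal projection onto $\ker A\cap L^2$.

This projection preserves $C^\infty(M)$, so smooth solutions are dense in $\ker A\cap L^2$. By Lemma \ref{hb}, that space is $\cH^2(\Omega)$. Therefore
\begin{equation}\label{ids}
\cC\in\Psi^0,\qquad A\cC=0,\qquad1-\cC=(\mathbf a^*G\Lambda)A .
\end{equation}
The last identity and Lemma \ref{hb} give the assertion about distributions.

Apply ${}^\vee$ to (\ref{ids}), and write $\equiv$ for equality modulo smoothing operators. As $A^\vee\equiv A$, we obtain $(1-\cC)\cC^\vee\equiv0$ and $(1-\cC^\vee)\cC\equiv0$. Hence $\cC^\vee\equiv\cC\cC^\vee\equiv(\cC^\vee\cC)^*\equiv\cC$.

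Finally, (\ref{ids}) shows that $\varpi(\cC)$ is the orthogonal projection onto $\ker\varpi(A)$. For $\mu>0$, (\ref{sA}) shows that this kernel is given by $f_1=0$ and $c_kf_0=0$ for all $k$. So $\varpi(\cC)$ is $\Pi_I$ tensored with the vacuum projection. In the plane of $X_k,X_kI$, the vacuum projection is twisted convolution with $(2\mu\ell_k/\pi)e^{-\mu\ell_k|z|^2}$. The product over $k$ is (\ref{gauss}).
\end{proof}

\section{The proofs of Theorems \ref{t1} and \ref{t2}}

To pass from $M$ to $\Omega$, we compose $\cC$ with classical operators, which do not belong to the Heisenberg calculus. This is possible because the symbol of $\cC$ is of Hermite type (cf.\ \cite{B74}).

Put $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. Let $\cS^m$ be the class of symbols $u(y,r,r',\xi,\tau)$, with $r,r'\geq0$ small, such that
\begin{equation}\label{herm}
|(r+r')^a\partial_{r,r'}^b\partial_y^\gamma\partial_\xi^\alpha\partial_\tau^\beta u|\le C\langle\tau\rangle^{\frac{m-|\alpha|}2-|\beta|-a+|b|}\big(1+|\xi|\langle\tau\rangle^{-\frac12}\big)^{-L}
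\end{equation}
for all indices and all $L$. For symbols without the parameters $r,r'$, we take only $a=b=0$. We write $u\sim\sum u_j$ if $u-\chi\sum_{j<J}u_j\in\cS^{m-J}$ for all $J$. Here $\chi=\chi(|\tau|)$ is smooth, vanishes near $0$ and equals $1$ near infinity.

\begin{lem}\label{comp}
Let $U\in\Psi^m$ be even, with leading symbol $p_0$, and suppose that $\cD_HU=0$.
\begin{enumerate}[(i)]
\item $\Gamma^{\pm1}U$ is an even element of $\Psi^{m\mp2}$, with leading symbol $(2|\tau|)^{\mp1}p_0$.
\item Modulo a kernel that is smooth up to $r=r'=0$, the operator $\cP_rU\cP_{r'}^*$ has locally a symbol in $\cS^m$ with an expansion
\begin{equation}\label{exp}
\sum_{j\ge0}e^{-(r+r')|\tau|}u_j(y,r,r',\xi,\tau),\qquad u_0=p_0 .
\end{equation}
Each $u_j$ is polynomial in $r,r'$, is Schwartz in $\xi$, and satisfies
\begin{equation}\label{hom2}
u_j(y,\lambda^{-2}r,\lambda^{-2}r',\lambda\xi,\lambda^2\tau)=\lambda^{m-j}u_j(y,r,r',\xi,\tau),\qquad\lambda\in\R\setminus\{0\}.
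\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
In the variables $(y,\xi,\tau)$, differentiation in $y$ at fixed $\eta$ is a combination of $\partial_y$, $\xi\partial_\xi$, $\tau\partial_\tau$, $\xi\partial_\tau$ and $\tau\partial_\xi$, with coefficients depending on $y$. Only the last type raises the degree, and it does so by one. The part of degree $m+1-j$ of the equation $\cD_HU=0$ thus reads
$$i\Big(\sum\xi_kX_k\Big)p_j+\sum_{a,k}\tau_aM_{ak}(y)\,\partial_{\xi_k}p_j=\text{a differential expression in }p_{j-1},p_{j-2},$$
with smooth matrices $M_{ak}$. Multiplication by $\sum\xi_kX_k$ is injective on $\HH$ when $\xi\neq0$. By induction on $j$ and on the order of vanishing, every $p_j$ vanishes to infinite order on $\{\tau=0,\ \xi\ne0\}$. By homogeneity, $\chi p_j\in\cS^{m-j}$. A remainder of sufficiently low order satisfies any finitely many of the estimates (\ref{herm}). So the symbol $p$ of $U$ lies in $\cS^m\subset S^{m/2}_{1/2,1/2}$, and $p\sim\sum p_j$ in the present sense.

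The composition formula $\sum\partial_\eta^\alpha p'D_y^\alpha p''/\alpha!$ holds when one factor has type $(1,0)$ and the other has type $(\frac12,\frac12)$. The orders of its remainders tend to $-\infty$, uniformly for bounded families (\cite{H,B74}). On $\cS^m$, $\partial_\eta$ lowers $m$ by one, $D_y$ raises it by at most one, and multiplication by $S^l_{1,0}$ raises it by $2l$. So, for a classical factor of order $l$ on either side, the $\alpha$th term lies in $\cS^{m+2l-|\alpha|}$. The remainders are treated as above. The factors $(r+r')^a$ and $\partial^b_{r,r'}$ are controlled by the bounds following (\ref{poi}).

Now expand each classical factor in its Taylor series in $\xi$ at $\xi=0$, where $|\eta|=|\tau|$. A Taylor term or remainder of degree $l'$ gains a factor $(|\xi|/\langle\tau\rangle)^{l'}$, which lowers $m$ by $l'$. Every operation used is a sum of operations that are homogeneous under the dilations in (\ref{hom2}), including those with $\lambda<0$. Collecting terms of equal degree proves (ii). It also proves (i), by (P3), because a homogeneous term that is Schwartz in $\xi$ extends smoothly by zero to $\{\tau=0,\ \xi\neq0\}$.
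\end{proof}

The kernel $S$ is that of $\cP\cC\cP^*$. The Bergman kernel has the same form.

\begin{lem}\label{berg}
We have $\cB=\cP U\cP^*$, where $U\in\Psi^2$ is even, $\cD_HU=0$, and the leading symbol of $U$ is $2|\tau|$ times that of $\cC$.
\end{lem}
\begin{proof}
Put $U=\Gamma^{-1}\cP^*\cB\cP\Gamma^{-1}:W^{1/2}\to W^{-1/2}$, so that $U^*=U$. Since $\cP\Gamma^{-1}\cP^*$ projects onto the harmonic functions, $\cB=\cP U\cP^*$ and $\cP U=\cB\cP\Gamma^{-1}$. By Proposition \ref{proj}, $\cC U=U$, and hence $\cD_HU=0$. The adjoint of the identity $\cB\cP\cC=\cP\cC$ gives $\cC\Gamma U=\cC$.

By Lemma \ref{comp}(i), the operators $U_1=\cC\Gamma^{-1}\cC$ and $R=\cC-U_1\Gamma\cC$ are even, $U_1\in\Psi^2$ has the required leading symbol, and $R\in\Psi^{-1}$. The identities above give $U=U_1+RU$. Iterating this equation and its adjoint, we get
$$U=\sum_{j<J}R^jU_1+R^J\sum_{j<J}U_1R^{*j}+R^JUR^{*J}.$$
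The last two terms have kernels of any prescribed finite smoothness when $J$ is large. So $U$ differs from an asymptotic sum $\sum R^jU_1$ by a smoothing operator.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
In both cases $K$ is the kernel of $\cP U\cP^*$, where $U$ satisfies the hypotheses of Lemma \ref{comp}, $m\in\{0,2\}$, and $N=2n+3+m/2$.

(i) The Poisson kernel with pole $q$ depends smoothly on $q\in\overline\Omega$ as a distribution on $M$. On any compact part of $M$ away from $q$, it does so as a smooth function. Split the two Poisson kernels by cutoffs with disjoint supports, equal to one near $q$ and near $\omega$ respectively. The assertion then follows from (P1).

(ii) For $q=y+r\nu(y)$ and $\omega=y'+r'\nu(y')$, $K(q,\omega)$ is the kernel of $\cP_rU\cP^*_{r'}$ at $(y,y')$. Let $u\in\cS^l$ with $l>-4n-6$. By integration by parts in (\ref{herm}), the part of $\iint e^{i(z\xi+t\tau)}u\,d\xi d\tau$ with $\langle\tau\rangle\approx4^k$ is at most
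$$C_L2^{k(4n+6+l)}\big(1+4^k(r+r'+|z|^2+|t|)\big)^{-L}.$$
Summing over $k$ gives
\begin{equation}\label{ker}
\Big|\iint e^{i(z\xi+t\tau)}u\,d\xi d\tau\Big|\le C(r+r'+|z|^2+|t|)^{-2n-3-l/2}.
\end{equation}

We compare three choices of $(z,t)$. The \emph{linear} ones are the components of $y-y'$ in a chart. The \emph{exponential} ones are defined by $y=\exp(\sum z_kX_k+\sum t_aT_a)y'$. Apart from the quadratic shift of $t$ noted in Section 2, these two choices differ by $O(|y-y'|^2)$ in $z$ and by $O((|z|^2+|t|)^{3/2})$ in $t$.

The third choice is that of Section 1. Along the exponential curve $\gamma$ from $y'$ to $y$, the quaternion $\overline{\nu(\gamma)}\cdot\dot\gamma$ is constantly equal to $\sum t_ae_a$. By the trapezoidal rule,
$$\sum t_ae_a=\tfrac12\overline{(\nu(y)+\nu(y'))}\cdot(y-y')+O(|y-y'|^3).$$
Replacing $y-y'$ by $q-\omega$ changes the imaginary part, and also the projection on $H_y$, by $O((r+r')|y-y'|)$. So the exponential coordinates differ from those of Section 1 by $O(\varrho)$ in $z$ and $O(\varrho^{3/2})$ in $t$. In particular, all three choices give comparable values of $\varrho$.

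By (\ref{exp}) and (\ref{ker}), $|K|\le C\varrho^{-N}$, and everything except the term $j=0$ contributes $O(\varrho^{-N+1/2})$. The same error absorbs the cutoff $\chi$ and the density factor $1+O(|y-y'|)$. By (\ref{gauss}) and Lemma \ref{berg}, the term $j=0$ is, after the quadratic shift,
$$\Phi(z,t)=\frac1{(2\pi)^3}\int_{\R^3}e^{i\langle t,\tau\rangle-(r+r')|\tau|}(2|\tau|)^{m/2}k^\tau(z)\,d\tau .$$
By (\ref{ker}) again, $\partial_z\Phi=O(\varrho^{-N-1/2})$ and $\partial_t\Phi=O(\varrho^{-N-1})$. So, within the allowed error, we may evaluate $\Phi$ at the point $(z,t)$ of Section 1.

On the range of $\Pi_I$, the scalar $i$ acts as left multiplication by $-I$. Thus $e^{i\langle t,\tau\rangle}\Pi_I=e^{-\mu\langle t,I\rangle I}\Pi_I$. Both $L_I$ and $\langle t,I\rangle I$ are even in $I$, while $\Pi_I+\Pi_{-I}=1$. In polar coordinates we therefore get
$$\Phi=\frac{2\pi}{(2\pi)^3}\int_{\mathbb S}\det L_I\int_0^\infty\Big(\frac{2\mu}\pi\Big)^{2n}(2\mu)^{m/2}e^{-2\mu\psi_I}\mu^2\,d\mu\,dI .$$
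This is the leading term of (\ref{main}).

(iii) Up to a smooth function, $K(q,q)$ is $(2\pi)^{-4n-3}$ times the integral of the symbol (\ref{exp}) over $(\xi,\tau)$, with $r'=r$. For odd $j$, (\ref{hom2}) with $\lambda=-1$ shows that $u_j$ is odd in $\xi$, so its integral vanishes. For even $j$ we obtain a finite sum of terms
$$h(y)\,r^k\int_0^\infty\chi(\mu)\mu^le^{-2r\mu}d\mu,\qquad k\ge0,\quad l=N-1+k-j/2,$$
with $h$ smooth. Modulo a function smooth up to $r=0$, such a term is a multiple of $h(y)r^{j/2-N}$ if $l\ge0$, and of $h(y)r^{j/2-N}\log r$ if $l<0$. In the second case $j/2\ge N$. The remainders have any prescribed finite smoothness once enough terms are taken. Borel's lemma now gives $\alpha$ and $\beta$, and (\ref{main}) gives $\alpha|_M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
By (\ref{br}), $H$ and its brackets span $TM$. The Carnot--Carath\'eodory distance $d$ is locally comparable to $|z|+|t|^{1/2}$, and small balls of radius $\delta$ have measure comparable to $\delta^{4n+6}$. By (P3) and a dyadic decomposition, the kernel of an element of $\Psi^m$, $m\ge0$, is $O(d^{-4n-6-m})$ off the diagonal.

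Applied to $\cC$, $X_k\cC$ and $\cC X_k$, this shows that $\cC$ is a Calder\'on--Zygmund operator on $(M,d,\sigma)$. So it is of weak type $(1,1)$ and bounded on $L^p$ (\cite{CW}). By density its range lies in $\cH^p(\Omega)$, and it fixes this space by Proposition \ref{proj}.

By Theorem \ref{t1}, $\int_M|B(q,y'+r'\nu(y'))|\,d\sigma(y')\le C(r(q)+r')^{-1}$. Therefore
$$\int_\Omega|B(q,\omega)|\,r(\omega)^{-\varepsilon}d\omega\le C_\varepsilon r(q)^{-\varepsilon},\qquad0<\varepsilon<1 .$$
Since $|B|$ is symmetric, Schur's test shows that $\cB$ is bounded on $L^p(\Omega)$. The statements on smoothness follow from (P1) and Lemma \ref{berg}.
\end{proof}

\section{Hardy spaces on bounded domains in several octonionic variables}

We now prove Theorem \ref{t3}. We magnify a supposed projection near a boundary point, at a high frequency determined by a complex structure $J$. The limit integrates along the translates of a subspace $E_J$. Over the quaternions, the subspace $H_y$ plays this role for every complex structure. Over the octonions $E_J$ turns with $J$, and a Besicovitch set gives a contradiction.

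Identify $\OO^{n+1}$ with the real $8\times(n+1)$ matrices. In this section $i$ is a new commuting imaginary unit, and $x\cdot y=\operatorname{tr}x^{\mathsf T}y$ is the bilinear scalar product. The letter $Q$ denotes complex symmetric matrices of size $n+1$, and $J$ denotes conjugates of $J_0:x\mapsto xe_1$ under $SO(8)$.

Near a point of $M$ farthest from the origin, the outer normals $\nn(y_0)$ fill an open subset of the sphere, and
\begin{equation}\label{expo}
\nn(y_0)\cdot(y-y_0)\le-c|y-y_0|^2\qquad(y\in M).
\end{equation}
So we can choose such a point at which $(1+iJ_0)\nn(y_0)$ has the maximal rank $\min(n+1,4)$. Move it to the origin, and put $\nn=\nn(0)$, $T=\nn^\perp$ and $d=\dim T$. Near $0$, $M$ is parametrized by
$$y(w)=w-\big(\phi(w)+O(|w|^3)\big)\nn,\qquad w\in T,$$
where $\phi$ is a positive definite quadratic form. Let $J$ range over a small compact neighbourhood of $J_0$, on which $\zeta=(1+iJ)\nn$ has the same rank. Set
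$$Z=\{\nn Q:Q\text{ real}\}\cap T,\qquad E_J=Z+JZ,\qquad W_J=(1+iJ)E_J .$$
Since $J\nn Q\cdot\nn=0$ and $(1+iJ)J=-i(1+iJ)$, we have $E_J\subset T$ and $W_J=\{\zeta Q\}\cap T_\CC$. As $\zeta\cdot\nn=1$, we also have $\{\zeta Q\}=W_J\oplus\CC\zeta$. The dimension of this space depends only on the rank of $\zeta$, so $E_J$ depends smoothly on $J$.

\begin{lem}\label{turn}
The map $J\mapsto E_J$ is not constant in any neighbourhood of $J_0$.
\end{lem}
\begin{proof}
Otherwise its value $E$ is invariant under all $J$ near $J_0$, and by analyticity under all $J$. These span the simple Lie algebra $\mathfrak{so}(8)$, which generates the full matrix algebra. Since $E\perp\nn$, it follows that $z\nn^{\mathsf T}=0$ for all $z\in Z$. That is, $\nn Q\nn^{\mathsf T}$ vanishes whenever its trace does. This is impossible, because $\nn$ has rank at least two.
\end{proof}

\begin{lem}\label{wave}
For each $J$ there is a unit vector $a\in\OO\otimes\CC$ with the following property. If $\eta\cdot\zeta Q=0$ for all $Q$, then there are curves $\zeta(\varepsilon)=\zeta+\varepsilon\eta+O(\varepsilon^2)$ and $a(\varepsilon)=a+O(\varepsilon)$ such that $\zeta_j(\varepsilon)a(\varepsilon)=0$ for every column $\zeta_j(\varepsilon)$.
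\end{lem}
\begin{proof}
By triality (\cite{SV}), for $g\in SO(8)$ there are $g',g''\in SO(8)$ with $(gx)(g'y)=g''(xy)$. Likewise, for $X\in\mathfrak{so}(8,\CC)$ there are $X',X''$ with $(e^{\varepsilon X}x)(e^{\varepsilon X'}y)=e^{\varepsilon X''}(xy)$. We have $(x+ixe_1)(1-ie_1)=0$. So, if $J=gJ_0g^{-1}$, the maximal isotropic subspace $\mathcal L=(1+iJ)\R^8$ satisfies $\mathcal La=0$ for $a=g'(1-ie_1)/\sqrt2$.

The hypothesis says that $\zeta_j\cdot\eta_k=-\zeta_k\cdot\eta_j$. Hence there is a skew matrix $X$ with $X\zeta_j=\eta_j$ on a maximal independent set of columns. If other columns remain, this set spans $\mathcal L$. Then the columns of $\eta'=\eta-X\zeta$ are orthogonal to $\mathcal L$, and so lie in $\mathcal L$. In either case, take $\zeta(\varepsilon)=e^{\varepsilon X}(\zeta+\varepsilon\eta')$ and $a(\varepsilon)=e^{\varepsilon X'}a$.
\end{proof}

Suppose now that $\mathcal K$ is a bounded real-linear operator on $L^p(M,\OO)$, with range in $\cH^p(\Omega)$, which fixes the restrictions of entire $\OO$-analytic functions. A bounded projection onto $\cH^p(\Omega)$ would have these properties. So would an $L^p$ bounded Cauchy--Szeg\H{o} projection. We extend $\mathcal K$ complex linearly.

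\begin{prop}\label{lim}
Under this assumption there are operators $P_J$ on $L^p(T,\CC)$ such that
\begin{enumerate}[(a)]
\item $\|(\sum_k|P_{J_k}f_k|^2)^{1/2}\|_p\le C\|(\sum_k|f_k|^2)^{1/2}\|_p$ for all finite families $J_k,f_k$;
\item $P_J$ fixes $e^{\eta\cdot w-\phi(w)}$ whenever $\eta\in T_\CC$ and $\eta\cdot W_J=0$;
\item $(\partial_v+v\cdot\nabla\phi)P_J=0$ for all $v\in W_J$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U_hf(y(w))=e^{iJ\nn\cdot w/h}f(w/\sqrt h)$ on the parametrized part of $M$, and $U_hf=0$ elsewhere. With $a$ from Lemma \ref{wave}, define
$$(P_Jf,g)=\lim_{h\to0}h^{-d/2}\big(\mathcal K(aU_hf),\,aU_hg\big),\qquad f\in L^p(T),\ g\in L^{p'}(T).$$
The pairings are Hermitian, and the limit is taken along one fixed ultrafilter. Property (a) follows, by duality, from the Marcinkiewicz--Zygmund inequality for $\mathcal K$.

For (b), add a multiple of $\nn$ to $\eta$ so that Lemma \ref{wave} applies. The function
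$$F_h(y)=e^{\zeta(\sqrt h)\cdot y/h}a(\sqrt h)$$
is entire and $\OO$-analytic, so $\mathcal KF_h=F_h$. By (\ref{expo}), $|F_h(y)|\le Ce^{-c|y|^2/h+C|y|/\sqrt h}$ on $M$. Also
$$e^{-iJ\nn\cdot w/\sqrt h}F_h(y(\sqrt h\,w))\longrightarrow e^{\eta\cdot w-\phi(w)}a .$$
By dominated convergence, $\|F_h-aU_he^{\eta\cdot w-\phi}\|_p=o(h^{d/(2p)})$. This gives (b).

For (c), write $v=\zeta Q$. The identity $\overline x(yu)+\overline y(xu)=2(x\cdot y)u$ in $\OO$ shows that $\nabla_j\cdot\nabla_k$ annihilates every component of an $\OO$-analytic function. So the scalar operator
$$Rf=\Big(\sum Q_{jk}\nabla_j\cdot\nabla_k\,\cP f\Big)\Big|_M$$
satisfies $R\mathcal K=0$. It is a classical pseudodifferential operator of order two. Its principal symbol at $\xi\in T_yM$ is $\theta Q\cdot\theta$, where $\theta=|\xi|\nn(y)+i\xi$.

At the point $w$ and the coordinate covector $J\nn+\eta$ we have, to first order, $\theta=\zeta+\nabla\phi(w)+i\eta$ modulo $\CC\nn$. Since $v\cdot\zeta=v\cdot\nn=0$, the principal symbol equals
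\begin{equation}\label{lin}
2v\cdot(\nabla\phi(w)+i\eta)+O(|w|^2+|\eta|^2).
\end{equation}
Let $\rho$ be the full symbol of $R^*$, and let $g\in C_c^\infty(T)$. Up to $O(h^\infty)$, the function $R^*U_hg$ is supported in the chart, and its value at $y(\sqrt h\,w)$ is
$$e^{iJ\nn\cdot w/\sqrt h}(2\pi)^{-d}\int e^{iw\cdot\eta}\rho\big(\sqrt h\,w,h^{-1}(J\nn+\sqrt h\,\eta)\big)\widehat g(\eta)\,d\eta .$$
After multiplication by $h^{3/2}$, the symbol here tends to the conjugate of the linear part of (\ref{lin}). It and each of its $\eta$-derivatives are bounded, uniformly in $h$, by $1+|w|$ times a polynomial in $|\eta|$. Integration by parts and dominated convergence give
$$\big\|h^{3/2}R^*U_hg-2U_h(\partial_v+v\cdot\nabla\phi)^*g\big\|_{p'}=o(h^{d/(2p')}).$$
Pairing with $\mathcal K(aU_hf)$ proves (c).
\end{proof}

\begin{prop}\label{pos}
Under the same assumption there is $\rho_0>0$ such that, for nonnegative continuous $f_k,g_k$ with compact support in $\{|w|<\rho_0\}$,
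\begin{equation}\label{kak}
\sum_k\int_T\int_{E_{J_k}}f_k(w-x)g_k(w)\,dx\,dw\le C\Big\|\Big(\sum f_k^2\Big)^{\frac12}\Big\|_p\Big\|\Big(\sum g_k^2\Big)^{\frac12}\Big\|_{p'} .
\end{equation}
\end{prop}
\begin{proof}
For $b\in T$ define $\beta(b)\in E_J$ by $\beta(b)\cdot x=-\nabla\phi(b)\cdot Jx$ for $x\in E_J$. Then $(\nabla\phi(b)+i\beta(b))\cdot W_J=0$. For $c\in T$, let $c^\perp$ be its component orthogonal to $E_J$, and put
$$V_{b,c}f(w)=e^{i(\beta(b)+c^\perp)\cdot w}f(w-b).$$
These isometries form a projective representation of $T\times T$. They commute with the operators $\partial_v+v\cdot\nabla\phi$ in (c), and they permute the functions in (b) up to constants. Moreover, $|V_{b,c}f|$ does not depend on $J$. Replace each $P_J$ by the weak average of $V_{b,c}P_JV_{b,c}^{-1}$ with respect to one invariant mean on $T\times T$. Then (a), (b) and (c) persist, and $P_J$ commutes with all $V_{b,c}$.

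Commutation with $V_{0,c}$ says that the Schwartz kernel $P_J(w,w')$ is annihilated by $(w-w')^\perp$. Commutation with $V_{b,0}$ says that $e^{-i\beta(w')\cdot(w-w')}P_J(w,w')$ depends only on $w-w'$. Hence
\begin{equation}\label{tw}
P_Jf(w)=\int_{E_J}e^{i\beta(w-x)\cdot x}k_J(x)f(w-x)\,dx
\end{equation}
for some distribution $k_J$ on $E_J$. By (c), $e^\phi k_J$ is an entire holomorphic function on $(E_J,J)$.

Test (a) on functions concentrating along $E_J$, and use Fatou's lemma. This shows that (\ref{tw}), with $w\in E_J$, is bounded on $L^p(E_J)$, uniformly in $J$. As $e^\phi P_Jf$ is holomorphic on $E_J$, the mean value inequality gives $|P_Jf(0)|\le C\|f\|_{L^p(E_J)}$. Thus $\|k_J\|_{L^{p'}(E_J)}\le C$. It follows that (\ref{tw}) holds for Schwartz functions. By Cauchy's estimates, the $k_J$ are equicontinuous near $0$.

The function $u(x)=k_J(x)e^{\phi(x)-\phi(x-iJx)}$ is holomorphic on $E_J$. Property (b), with $\eta=0$ and $w=0$, gives
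$$1=\int_{E_J}u(x)e^{-\phi(x)-\phi(Jx)}dx=k_J(0)\int_{E_J}e^{-\phi(x)-\phi(Jx)}dx,$$
where we averaged over the circles $e^{\vartheta J}x$. So $k_J(0)\ge c>0$. Consequently the real part of the kernel in (\ref{tw}) is at least $c/2$ for small $w$ and $x$, uniformly in $J$. Now (\ref{kak}) follows from (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
It remains to disprove (\ref{kak}). It is symmetric in $(f_k,p)$ and $(g_k,p')$, so we may assume $p<2$.

By Lemma \ref{turn}, there is a smooth curve $J(s)$ such that $E_{J(s)}$ is the graph of a linear map $sY+O(s^2)$ from $E=E_{J(0)}$ to $T\ominus E$, with $Y\ne0$. Write $w=(x,z)\in E\times(T\ominus E)$. Given $s_k\in[-1,1]$, apply (\ref{kak}) to $J(\varepsilon s_k)$, $f_k(x,z/\varepsilon)$ and $g_k(x,z/\varepsilon)$, and let $\varepsilon\to0$. We get
\begin{equation}\label{kak2}
\sum_k\iiint f_k\big(x',z+s_kY(x'-x)\big)g_k(x,z)\,dx'dx\,dz\le C\Big\|\Big(\sum f_k^2\Big)^{\frac12}\Big\|_p\Big\|\Big(\sum g_k^2\Big)^{\frac12}\Big\|_{p'}
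\end{equation}
for nonnegative continuous functions with compact support in $\{|x|<\rho_0/2\}$. By monotone convergence, it also holds for indicators of bounded open subsets of this region. Choose linear coordinates in $x$ and in $z$ such that $(Yx)_1=x_1$ and the region contains $\{\max|x_j|\le9\}$.

By Besicovitch's construction (\cite{F71}, \cite[Chapter X]{St}), for every $\varepsilon>0$ there are congruent thin rectangles $R_k$ of length one in the $(x_1,z_1)$-plane with two properties. Their translates $\widetilde R_k$ by two units along the long side are disjoint, and $|\bigcup R_k|\le\varepsilon\Sigma$, where $\Sigma=\sum|R_k|$. Sort the rectangles by direction and by the unit square containing the centre. One of the subfamilies has the same properties, with $\varepsilon$ multiplied by an absolute constant. So we may assume that all $R_k,\widetilde R_k$ lie in $[-9,9]^2$ and have slopes $s_k\in[-1,1]$.

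Let $g_k$ be the indicator of the set where $(x_1,z_1)\in\widetilde R_k$ and all other coordinates lie in $(-1,1)$. Let $f_k$ be the indicator of the set where $(x_1,z_1)\in R_k$, the other $x_j$ lie in $(-1,1)$, and the other $z_j$ lie in $(-C_0,C_0)$. Here $C_0$ is large and depends only on $Y$.

A line of slope $s_k$ through $\widetilde R_k$ crosses $R_k$ along its full length. So the left side of (\ref{kak2}) is at least $c\Sigma$. By H\"older's inequality, the right side is at most
$$C\,\Sigma^{\frac12}(\varepsilon\Sigma)^{\frac1p-\frac12}\,\Sigma^{\frac1{p'}}=C\varepsilon^{\frac1p-\frac12}\,\Sigma .$$
This is a contradiction for small $\varepsilon$.
\end{proof}

\noindent\textbf{Remark.} The hypothesis $n\ge1$ enters only through Lemma \ref{turn}, and it is necessary. In one octonionic variable the system is determined and elliptic, and its Calder\'on projector is bounded from $L^p(M)$ onto $\cH^p(\Omega)$.

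\end{document}
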